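\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fqm}{\F_{q^m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\nkdm}{[n,k,d]_{q^m/q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}

\title[The length of rank-metric intersecting codes]{A short proof of the length bounds for linear rank-metric intersecting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

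\begin{document}

\begin{abstract}
Bartoli, Borello, Marino and Scotti proved that a nondegenerate rank-metric intersecting code of dimension $k\geq 2$ over $\Fqm$ has length between $2k-1$ and $2m-3$. We give a short proof that starts from the definitions. The upper bound comes from one elimination step: if the code is too long, subtracting a multiple of a minimum rank codeword $c$ from a suitable codeword gives a support that meets that of $c$ trivially. The argument uses no finite geometry and no case distinction. It also yields the refined bounds of Borello, Polverino and Zullo, and it extends to every field extension of finite degree.
\end{abstract}

\maketitle

\section*{Introduction}

A linear code is called intersecting when it has no two nonzero codewords with disjoint supports. In the Hamming metric, the study of these codes goes back to \cite{KS,Miklos}; see \cite{BSS} for a recent geometric treatment. In the rank metric, supports are subspaces, and one asks that any two of them share a nonzero vector. This version is due to Bartoli, Borello, Marino and Scotti \cite{BBMS}. Their main result on the parameters \cite[Corollary 2.4 and Theorem 4.7]{BBMS} is that a nondegenerate intersecting code in $\Fqm^n$ of dimension $k\geq 2$ satisfies
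\begin{equation}\label{eq:main}
2k-1\leq n\leq 2m-3.
\end{equation}
The upper bound is the substantial part. It is attained for $k=2$ and every $m\geq 3$ \cite[Theorem 4.4]{BBMS}.

\medskip

The proof in \cite{BBMS} first translates the problem into one about $q$-systems. It then applies the Bose--Burton theorem on blocking sets \cite{BB} and treats separately the cases $n=2m$, $n>2m$, $n=2m-1$ and $n=2m-2$. The last two require the weight distribution of a pencil of hyperplanes.

A second route is provided by Borello, Polverino and Zullo \cite[Section 3]{BPZ}. For $k\geq 3$, they prove $d\geq n-m+2$, where $d$ is the minimum distance, and $n\leq 2m-\lfloor (k+4)/2\rfloor$. They start from the same translation and pass to the dual $q$-system by a duality formula for weights. They then establish a criterion in terms of complementary weights, and estimate the number of vectors of the dual system on the lines through a point.

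\medskip

In this paper, we work with the codewords themselves and prove, for all $k\geq 2$, that
$$2k-1\leq k+d-1\leq n\leq m+d-2\leq 2m-3.$$
The key observation is that, if the supports of $x$ and $c$ intersect nontrivially, then some $x-\lambda c$ has rank less than $m$. We use it twice, once to get $d\leq m-1$ and once to get $n-d\leq m-2$. The only other ingredient of the upper bound is that fewer than $q^m$ hyperplanes cannot cover a vector space over $\Fqm$.

Our contribution is the proof. The inequality $n\leq m+d-2$ is that of \cite{BPZ}, whose argument also fixes one codeword (there, a point) and varies a second one. The elimination step replaces the translation, the duality formula and the criterion, and leaves a union bound as the only count. That union bound reproves a known fact on codewords of maximum rank (see \cite{JP,ABNR}), and the lower bounds follow the usual Hamming-metric argument (see \cite{BSS,BBMS}). None of the cited results is assumed in our proofs.

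\bigskip

\noindent\textbf{Outline.} Section \ref{sec:background} fixes the definitions. Section \ref{sec:bounds} contains the proof of \eqref{eq:main} and of its refinements. The last two sections are complements: Section \ref{sec:geom} recovers the statement for $q$-systems, and Section \ref{sec:fields} removes the assumption that the fields are finite.

\bigskip

\section{Background}\label{sec:background}

Expanding the entries of $x\in\Fqm^n$ in an $\Fq$-basis of $\Fqm$ gives the columns of an $m\times n$ matrix over $\Fq$. Its row space is the \emph{support} $\sigma(x)$. Its rank $\rk(x)$ is both the dimension of $\sigma(x)$ and that of the $\Fq$-span of the entries of $x$.

By a \emph{form} we mean an $\Fq$-linear map $\varphi:\Fqm\to\Fq$, and we write $\varphi(x)=(\varphi(x_1),\ldots,\varphi(x_n))$. The rows of the matrix are the images of $x$ under the coordinate forms, so
\begin{equation}\label{eq:support}
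\sigma(x)=\{\varphi(x):\varphi\text{ a form}\}.
\end{equation}
Since $\sum_i a_i\varphi(x_i)=\varphi(\sum_i a_ix_i)$ for $a\in\Fq^n$, the standard inner product gives
\begin{equation}\label{eq:perp}
\sigma(x)^\perp=\{a\in\Fq^n: a_1x_1+\cdots+a_nx_n=0\}.
\end{equation}

\begin{definition}
An $\nkdm$ \emph{code} is a $k$-dimensional $\Fqm$-subspace $\C$ of $\Fqm^n$ in which the least rank of a nonzero vector is $d$. It is \emph{intersecting} if $\sigma(x)\cap\sigma(y)\neq\{0\}$ for all nonzero $x,y\in\C$. It is \emph{nondegenerate} if the supports of its codewords span $\Fq^n$. By \eqref{eq:perp}, this means that no nontrivial relation $a_1x_1+\cdots+a_nx_n=0$ over $\Fq$ holds for all $x\in\C$.
\end{definition}

\begin{remark}\label{rmk:coordinates}
For $A\in\GL(n,q)$ we have $\sigma(xA)=\sigma(x)A$. Replacing $\C$ by $\C A$ therefore preserves the parameters and both properties above. If $c$ has rank $d$ and the first $n-d$ columns of $A$ are a basis of $\sigma(c)^\perp$, then $cA$ begins with $n-d$ zeros.
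\end{remark}

\bigskip

\section{Bounds on the parameters}\label{sec:bounds}

We begin with the elimination step.

\begin{lemma}\label{lem:elimination}
Let $x,c\in\Fqm^n$. If $\sigma(x)\cap\sigma(c)\neq\{0\}$, then $\rk(x-\lambda c)\leq m-1$ for some $\lambda\in\Fqm$.
\end{lemma}

\begin{proof}
By \eqref{eq:support}, there are forms $\varphi,\psi$ with $\varphi(x)=\psi(c)\neq 0$. Since $\varphi\neq 0$, the $\Fq$-linear map sending $\lambda\in\Fqm$ to the form $z\mapsto\varphi(\lambda z)$ is injective. By dimension, it reaches every form, so $\psi(c)=\varphi(\lambda c)$ for some $\lambda$. Then all entries of $x-\lambda c$ lie in $\ker\varphi$, which has dimension $m-1$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\C$ be a nondegenerate intersecting $\nkdm$ code with $k\geq 2$. Then
$$k\leq d\leq m-1\qquad\text{and}\qquad k-1\leq n-d\leq m-2.$$
In particular, adding the two, $2k-1\leq n\leq 2m-3$.
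\end{theorem}

\begin{proof}
Let $c\in\C$ have rank $d$. By Remark \ref{rmk:coordinates}, we may assume that $c$, and hence every vector of $\sigma(c)$, begins with $n-d$ zeros.

\smallskip

\noindent\emph{Upper bounds.} Applied to two $\Fqm$-linearly independent codewords, Lemma \ref{lem:elimination} gives $1\leq d\leq m-1$.

Next, there is a codeword $x$ whose first $m-1$ entries are $\Fq$-linearly independent. Indeed, by nondegeneracy, each nontrivial $\Fq$-linear relation among these entries defines a hyperplane of $\C$, of size $|\C|/q^m$, and there are fewer than $q^m$ such relations.

Suppose that $n-d\geq m-1$. Since $x\neq 0$, Lemma \ref{lem:elimination} gives a codeword $y=x-\lambda c$ of rank at most $m-1$. Its first $m-1$ entries are those of $x$. They are independent, so $y\neq 0$ and they span all the entries of $y$. Hence a vector $\varphi(y)\in\sigma(y)$ that begins with $m-1$ zeros is zero. This gives $\sigma(y)\cap\sigma(c)=\{0\}$, a contradiction.

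\smallskip

\noindent\emph{Lower bounds.} On any set of at most $k-1$ positions, some nonzero codeword vanishes. This shows that $d\leq n-k+1$. It also shows that $d\geq k$, because the support of a codeword vanishing on the last $d$ positions meets $\sigma(c)$ trivially.
\end{proof}

\begin{remark}\label{rmk:k1}
The hypothesis $k\geq 2$ is implicit in \cite[Theorem 4.7]{BBMS}, and nothing is lost by it. A nondegenerate code of dimension $1$ is always intersecting and has $1\leq n\leq m$. So \eqref{eq:main} is immediate for $k=1$, except when $n=m\leq 2$, where it is false.
\end{remark}

The proof exhibits two codewords that violate the intersecting property, as the following example illustrates.

\begin{example}
Let $q=2$, $m=3$ and $n=2m-2=4$, and let $\alpha\in\F_8$ satisfy $\alpha^3=\alpha+1$. Consider the code generated by
$$c=(0,0,1,\alpha)\qquad\text{and}\qquad x=(1,\alpha,\alpha^2,0).$$
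If $\varphi$ extracts the coefficient of $\alpha^2$ in the basis $1,\alpha,\alpha^2$, then $\varphi(x)=(0,0,1,0)=\varphi(\alpha^2c)$. Elimination gives $y=x-\alpha^2c=(1,\alpha,0,1+\alpha)$. The support of $y$ is spanned by $(1,0,0,1)$ and $(0,1,0,1)$, and it meets $\sigma(c)$ trivially.
\end{example}

Combining Theorem \ref{thm:main} with the argument for the Singleton bound \cite{Delsarte}, we obtain the refinement in \cite[Theorem 3.4]{BPZ}.

\begin{corollary}\label{cor:refined}
Under the hypotheses of Theorem \ref{thm:main},
$$km\leq n(2m-n-1)\qquad\text{and}\qquad n\leq 2m-\left\lfloor\frac{k+4}{2}\right\rfloor.$$
\end{corollary}

\begin{proof}
If the first $m-d+1$ rows of the matrix of a codeword vanish, then the codeword has rank less than $d$ and is zero. Comparing $\Fq$-dimensions and using $d\geq n-m+2$, we get
$$km\leq n(m-d+1)\leq n(2m-n-1).$$
As $n<2m$, it follows that $k<2(2m-n-1)$. So the integer $2m-n$ exceeds $k/2+1$, which is the second inequality.
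\end{proof}

\begin{remark}
Linearity over $\Fqm$ cannot be dropped. Let $V=\Fq^m$, with $m\geq 2$ and basis $e_1,\ldots,e_m$. For $v\in V$, let $M_v$ be the $m\times\binom m2$ matrix with rows $v\wedge e_1,\ldots,v\wedge e_m$. These matrices form an $\Fq$-linear code, and their row spaces $v\wedge V$ span $\bigwedge^2V$. For nonzero $v$ and $w$, the row spaces of $M_v$ and $M_w$ either coincide or share the nonzero vector $v\wedge w$. This code is thus nondegenerate and intersecting, with $n=\binom m2$.

For $m\geq 5$, this length also exceeds the bound $2m-1$ stated for matrix codes in \cite[Theorem 2.9]{BSV}. The proof given there adapts the blocking set argument of \cite{BBMS}, and it treats every subspace of codimension $2$ of $\Fqm^k$ as being defined over $\Fq$.
\end{remark}

\bigskip

\section{The geometric formulation}\label{sec:geom}

In \cite{BBMS}, the upper bound is stated for $q$-systems. We now deduce that statement, together with the equivalence in \cite[Theorem 3.4]{BBMS} that links it to codes.

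\begin{definition}
An $[n,k]_{q^m/q}$ \emph{system} is an $n$-dimensional $\Fq$-subspace $\mU$ of $\Fqm^k$ that spans $\Fqm^k$ over $\Fqm$. It is \emph{$2$-spannable} if $\mU=(\mU\cap\mH)+(\mU\cap\mH')$ for some $\Fqm$-hyperplanes $\mH$ and $\mH'$.
\end{definition}

\begin{corollary}\label{cor:systems}
Let $k\geq 2$. Every $[n,k]_{q^m/q}$ system $\mU$ with $n>2m-3$ or $n<2k-1$ is $2$-spannable.
\end{corollary}

\begin{proof}
Let the columns of $G$ be an $\Fq$-basis of $\mU$. The rows of $G$ generate a nondegenerate code of dimension $k$. For a nonzero $u\in\Fqm^k$, let $\mH_u$ be the hyperplane $\sum_i u_iX_i=0$. By \eqref{eq:perp}, the isomorphism $a\mapsto Ga^T$ from $\Fq^n$ to $\mU$ carries $\sigma(uG)^\perp$ onto $\mU\cap\mH_u$. Taking orthogonal complements, we get for all nonzero $u,v$ that
$$\sigma(uG)\cap\sigma(vG)=\{0\}\iff \mU=(\mU\cap\mH_u)+(\mU\cap\mH_v).$$
By Theorem \ref{thm:main}, the left-hand side holds for some nonzero $u$ and $v$.
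\end{proof}

The same use of orthogonal complements appears, for matrix codes, in \cite[Theorem 2.3]{BSV}.

\bigskip

\section{Arbitrary field extensions}\label{sec:fields}

All the definitions above make sense when $\Fqm/\Fq$ is replaced by a field extension $L/K$ of degree $m$, not necessarily separable. Finiteness was used only to choose the codeword $x$ in Theorem \ref{thm:main}. Over arbitrary extensions, the existence of such codewords is studied in \cite{BFG}. We prove what we need by a perturbation argument in the style of Flanders \cite{Flanders}.

\begin{theorem}
Theorem \ref{thm:main} and Corollaries \ref{cor:refined} and \ref{cor:systems} hold for every field extension $L/K$ of finite degree $m$.
\end{theorem}

\begin{proof}
We may assume that $K$ is infinite. For $x\in\C$, define $f_x:K^{m-1}\to L$ by $f_x(a)=\sum_{i<m}a_ix_i$. We have to find $x$ such that $f_x$ is injective.

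Choose $x$ so that the rank $r$ of $f_x$ is maximum, and let $f_x(v_1),\ldots,f_x(v_r)$ be a basis of its image. Suppose that $f_x(a)=0$ with $a\neq 0$. By nondegeneracy, the $L$-linear map $z\mapsto f_z(a)$ from $\C$ to $L$ is onto. As $r<m$, there is $z\in\C$ with $f_z(a)$ outside the image of $f_x$. The elements
$$f_{x+tz}(v_1),\ \ldots,\ f_{x+tz}(v_r),\ f_z(a)$$
are then $K$-linearly independent for $t=0$. So some maximal minor of their coordinate matrix is a nonzero polynomial in $t$, and they are also independent for some nonzero $t\in K$. Since $f_{x+tz}(a)=tf_z(a)$, the rank of $f_{x+tz}$ exceeds $r$, a contradiction.
\end{proof}

\begin{remark}
Here and in Theorem \ref{thm:main}, the codeword $x$ is needed only under the assumption $n-d\geq m-1$, which guarantees that codewords have at least $m-1$ entries. If $n<m-1$, the bound $n-d\leq m-2$ holds trivially.
\end{remark}

Over finite fields the length $2m-3$ is attained for every $m\geq 3$, which suggests the following question.

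\begin{question}
Which extensions $L/K$ of degree $m\geq 3$ admit a nondegenerate intersecting code of length $2m-3$ and dimension at least $2$?
\end{question}

\bigskip

\end{document}
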